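\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Elementary proofs of heat semigroup inequalities on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space. We give short, self-contained proofs of the estimates of Eskenazis and Ivanisvili for the heat flow of functions $f:\{-1,1\}^n\to X$ with restricted spectrum. Their Chebyshev lower bound, valid for every $X$, follows from one interpolation formula. For $K$-convex $X$, their improved lower bound and the heat smoothing theorem of Mendel and Naor follow from a random coloring of the coordinates and the maximum principle on the unit disc. The proofs use neither Pisier's holomorphic semigroup theorem, nor duality, nor conformal equivalences, and they give exponents which are explicit in the $K$-convexity constant.
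\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a nonzero complex Banach space and $n\in\N$. For $p\in[1,\infty]$, we write $\|f\|_p$ for the norm of $f$ in $L_p(\{-1,1\}^n;X)$, where the cube carries the uniform probability measure, and $\|T\|_{p\to p}$ for the norm of an operator on this space. Expand $f=\sum_{A\subseteq\{1,\ldots,n\}}\widehat f(A)w_A$ in the Walsh functions $w_A(\e)=\prod_{i\in A}\e_i$. Then $f$ has \emph{degree at most $d$} if only sets with $|A|\leq d$ occur in this sum, and $f$ lies in the \emph{$d$-th tail space} if only sets with $|A|\geq d$ occur. The Laplacian $\Delta$ multiplies $w_A$ by $|A|$. With the convention $0^0=1$, put
\begin{equation}
\forall\ z\in\C,\qquad z^\Delta f\eqdef\sum_{A\subseteq\{1,\ldots,n\}}z^{|A|}\widehat f(A)w_A,
\end{equation}
so that $z=e^{-t}$ gives the heat semigroup $e^{-t\Delta}$. If $\xi_1,\ldots,\xi_n$ are independent random signs with mean $x\in[-1,1]$, then $x^\Delta f(\e)=\E f(\xi_1\e_1,\ldots,\xi_n\e_n)$, as one checks on Walsh functions. Thus $x^\Delta$ is an average of isometries, and
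\begin{equation}\label{eq:contraction}
\forall\ x\in[-1,1],\qquad \|x^\Delta\|_{p\to p}\leq1.
\end{equation}

Eskenazis and Ivanisvili \cite{EI20} studied how the decay of $\|e^{-t\Delta}f\|_p$ depends on the spectrum of $f$ and on $X$. Their paper does not designate a single main theorem. We therefore prove, at full strength, both its leading result \cite[Theorem~1]{EI20} and the two estimates for $K$-convex targets which accompany it \cite[Theorems~6 and~7]{EI20}. The Bernstein--Markov inequalities \cite[Theorems~4, 8 and~9]{EI20} then take a few lines each. We do not revisit the other results of that paper, in particular the scalar estimates whose exponents come from sharp complex hypercontractivity.

The statements, and a comparison with earlier proofs, are in Sections \ref{subsec:general} and \ref{subsec:Kconvex}. The corresponding proofs are in Sections \ref{sec:general} and \ref{sec:Kconvex}, which are independent of each other.

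\subsection{Bounds for an arbitrary Banach space}\label{subsec:general}
Let $T_d$ be the Chebyshev polynomial of degree $d$, defined by $T_d(\cos\theta)=\cos(d\theta)$.

\begin{theorem}[Eskenazis--Ivanisvili]\label{thm:general}
Let $p\in[1,\infty]$ and $d\geq1$. If $f:\{-1,1\}^n\to X$ has degree at most $d$, then
\begin{equation}\label{eq:general}
\forall\ t\geq0,\qquad \|e^{-t\Delta}f\|_p\geq\frac{1}{T_d(e^t)}\|f\|_p.
\end{equation}
\end{theorem}

The proof in \cite{EI20}, which follows an idea of Figiel \cite[Theorem~14.6]{MS86}, quotes Chebyshev's extremal inequality for scalar polynomials. It then turns that inequality into a measure on $[-1,1]$ through the Hahn--Banach and Riesz representation theorems. We avoid all three results by writing $f$ as an explicit combination of $d+1$ contractions applied to $e^{-t\Delta}f$. The coefficients are not new: they come from the classical proof of Chebyshev's inequality by Lagrange interpolation (see \cite[Chapter~2]{Riv90}). The saving for this theorem is that the interpolation formula applies to the operators $x^\Delta$ themselves, so that no passage to scalars and back is needed.

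\subsection{Bounds for $K$-convex Banach spaces}\label{subsec:Kconvex}
Let $\Rad f\eqdef\sum_{|A|=1}\widehat f(A)w_A$. As in \cite{EI20}, the space $X$ is called \emph{$K$-convex} if
\begin{equation}\label{eq:K}
K=K(p,X)\eqdef\sup_{n\in\N}\|\Rad\|_{p\to p}
\end{equation}
is finite for every $p\in(1,\infty)$. (It is standard, by Kahane's inequality and duality, that one value of $p$ suffices.) Since $\Rad$ is a nonzero projection, $K\geq1$. In this subsection and in Section \ref{sec:Kconvex}, we fix a $K$-convex space $X$ and $p\in(1,\infty)$, and we set
\begin{equation}
\alpha\eqdef\frac{1}{20K}\in\Big(0,\frac1{20}\Big]\qquad\text{and}\qquad\eta\eqdef\frac{1}{2-\alpha}\in\Big(\frac12,1\Big).
\end{equation}

\subsubsection{Heat smoothing on tail spaces}
The first estimate is \cite[Theorem~5.1]{MN14}, reproved as \cite[Theorem~6]{EI20}, here with an explicit exponent.

\begin{theorem}[Mendel--Naor]\label{thm:tail}
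There is $c>0$, depending only on $K$, such that if $d\geq0$ and $f:\{-1,1\}^n\to X$ lies in the $d$-th tail space, then
\begin{equation}\label{eq:tail}
\forall\ t\geq0,\qquad\|e^{-t\Delta}f\|_p\leq2\big(1-(1-e^{-t})^{1/\alpha}\big)^d\|f\|_p\leq2e^{-cd\min\{t,t^{1/\alpha}\}}\|f\|_p.
\end{equation}
\end{theorem}

\subsubsection{Functions of low degree}
The next two statements are explicit forms of \cite[Theorem~7]{EI20} and \cite[Theorem~8]{EI20}, respectively.

\begin{theorem}[Eskenazis--Ivanisvili]\label{thm:low}
If $d\geq1$ and $f:\{-1,1\}^n\to X$ has degree at most $d$, then
\begin{equation}\label{eq:low}
\forall\ t\geq0,\qquad\|e^{-t\Delta}f\|_p\geq\frac12e^{-8d\max\{t,t^{\eta}\}}\|f\|_p.
\end{equation}
\end{theorem}

\begin{corollary}[Eskenazis--Ivanisvili]\label{cor:markov}
If $d\geq1$ and $f:\{-1,1\}^n\to X$ has degree at most $d$, then
\begin{equation}\label{eq:markov}
\|\Delta f\|_p\leq350Kd^{2-\alpha}\|f\|_p.
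\end{equation}
\end{corollary}

\subsubsection{Comparison with earlier proofs}
All previous proofs of these three statements that we know of start from Pisier's theorem \cite{Pis82} that $e^{-z\Delta}$ is bounded in a sector, uniformly in $n$. Pisier obtains this from the absence of uniform copies of $\ell_1^n$ in $X$, by way of an analyticity criterion of Beurling. Given that theorem, the argument of \cite{EI20} fits a lens into a union of three regions, maps the lens and its exterior conformally, and applies Figiel's duality method. For Corollary \ref{cor:markov} it also invokes Szeg\H{o}'s Markov inequality for domains with corners. Volberg \cite{Vol22} proved related estimates by working directly with the vector valued holomorphic function $z\mapsto z^\Delta f$, as we shall do, but he still relies on Pisier's theorem and on estimates for conformal maps and Green functions.

Our main simplification is to derive the required complex bound directly from \eqref{eq:K}. By identity \eqref{eq:identity} below, the $k$-th Taylor coefficient of $z\mapsto z^\Delta$ at any point of $[0,1)$ is an explicit multiple of an average of products of $k$ Rademacher projections. Theorems \ref{thm:tail} and \ref{thm:low} then follow by substituting for $z$ the two functions
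\begin{equation}\label{eq:maps}
\phi(\zeta)\eqdef1-(1-\zeta)^\alpha\qquad\text{and}\qquad\psi(\zeta)\eqdef1+\frac{(1-\zeta)^{2-\alpha}}{4\zeta}
\end{equation}
and applying the maximum principle on the unit disc. As in \cite{EI20}, this last step is the mechanism of the Schwarz and Bernstein--Walsh lemmas, but we need neither the injectivity nor the exact images of $\phi$ and $\psi$. Pisier's implication from nontrivial type to $K$-convexity is neither used nor reproved. It is needed only if one wishes to rephrase the hypothesis in terms of type.

The identity has several precedents. Its first order term appears in work of Areshidze \cite[Lemma~2.2]{Are26}, where it is combined with Rademacher type to prove Talagrand type inequalities. Producing a projection of level $k$ from projections of level one by averaging over partitions is an idea from decoupling; compare Rzeszut and Wojciechowski \cite{RW21}. Summing a Taylor series with the help of $k^k\leq e^kk!$ is the textbook route from a derivative bound to analyticity of a semigroup \cite[Section~2.5]{Paz83}.

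\section{Bounds for an arbitrary Banach space}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $j\in\{0,\ldots,d\}$, let
\begin{equation}
x_j\eqdef\cos\frac{j\pi}{d}\qquad\text{and}\qquad\ell_j(y)\eqdef\prod_{k\neq j}\frac{y-x_k}{x_j-x_k}.
\end{equation}
Every polynomial $P$ of degree at most $d$ satisfies $P=\sum_jP(x_j)\ell_j$, because the two sides agree at $d+1$ points. Applying this to $1,y,\ldots,y^d$ and comparing Walsh coefficients, we see that for every $g:\{-1,1\}^n\to X$ of degree at most $d$,
\begin{equation}\label{eq:lagrange}
y^\Delta g=\sum_{j=0}^d\ell_j(y)\,x_j^\Delta g.
\end{equation}
If $y\geq1$, then all the numerators in $\ell_j(y)$ are nonnegative and exactly $j$ denominators are negative. Hence $|\ell_j(y)|=(-1)^j\ell_j(y)=T_d(x_j)\ell_j(y)$, and
\begin{equation}
\|y^\Delta g\|_p\stackrel{\eqref{eq:contraction}\wedge\eqref{eq:lagrange}}{\leq}\sum_{j=0}^dT_d(x_j)\ell_j(y)\,\|g\|_p=T_d(y)\|g\|_p.
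\end{equation}
Take $y=e^t$ and $g=e^{-t\Delta}f$.
\end{proof}

\begin{remark}
Each $(-1)^j\ell_j$ is also nondecreasing on $[1,\infty)$, so $|\ell_j'(1)|=T_d(x_j)\ell_j'(1)$. Differentiating \eqref{eq:lagrange} at $y=1$ therefore gives $\|\Delta g\|_p\leq T_d'(1)\|g\|_p=d^2\|g\|_p$. This is \cite[Theorem~4]{EI20}, which goes back to \cite{FHKL16}.
\end{remark}

\section{Bounds for $K$-convex Banach spaces}\label{sec:Kconvex}

$K$-convexity enters only through the following lemma.

\begin{lemma}\label{lem:coloring}
If $u\in[0,1]$ and $z\in\C$ satisfies $|z|\leq\frac{1}{2eK}$, then
\begin{equation}\label{eq:cone}
\|(1-u+uz)^\Delta\|_{p\to p}\leq2.
\end{equation}
Moreover,
\begin{equation}\label{eq:derivative}
\forall\ t>0,\qquad\|\Delta e^{-t\Delta}\|_{p\to p}\leq\frac{K}{e^t-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\ldots,n\}$, let $\Rad_Sf\eqdef\sum_{|A\cap S|=1}\widehat f(A)w_A$. This is $\Rad$ acting on the variables in $S$ while the others are frozen, so $\|\Rad_S\|_{p\to p}\leq K$ by Fubini's theorem.

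Fix $k\geq1$ and color the coordinates independently: each receives any given color in $\{1,\ldots,k\}$ with probability $u/k$, and stays uncolored with probability $1-u$. Let $S_1,\ldots,S_k$ be the color classes and put
\begin{equation}
Q_k\eqdef\E\big[\Rad_{S_1}\cdots\Rad_{S_k}\big],\qquad\text{so that}\qquad\|Q_k\|_{p\to p}\leq K^k.
\end{equation}
The product inside the expectation fixes $w_A$ if every color occurs exactly once in $A$, and annihilates it otherwise. Thus, writing $m=|A|$, we have $Q_kw_A=0$ for $k>m$, while for $k\leq m$,
\begin{equation}\label{eq:multiplier}
Q_kw_A=k!\binom mk\Big(\frac uk\Big)^k(1-u)^{m-k}w_A.
\end{equation}
The binomial expansion of $(1-u+uz)^m$ now reads
\begin{equation}\label{eq:identity}
(1-u+uz)^\Delta=(1-u)^\Delta+\sum_{k=1}^n\frac{k^k}{k!}z^kQ_k.
\end{equation}
By \eqref{eq:contraction} and $k^k\leq e^kk!$, the right hand side has norm at most $\sum_{k\geq0}(eK|z|)^k\leq2$. Finally, for $u=1-e^{-t}$, formula \eqref{eq:multiplier} says that $Q_1=(e^t-1)\Delta e^{-t\Delta}$, which gives \eqref{eq:derivative}.
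\end{proof}

\begin{corollary}\label{cor:sector}
Let $\Sigma\eqdef\{re^{i\theta}:\ 0\leq r\leq2^\alpha,\ |\theta|\leq\alpha\pi/2\}$. If $1-w\in\Sigma$, then $\|w^\Delta\|_{p\to p}\leq2$.
\end{corollary}

\begin{proof}
If $1-w=re^{i\theta}$ with $r,\theta$ as above, then $w=1-u+uz$ for $u=2^{-\alpha}r\in[0,1]$ and $z=1-2^\alpha e^{i\theta}$. Since $|\alpha\log2+i\theta|\leq2\alpha$, we have $|z|\leq e^{2\alpha}-1\leq3\alpha\leq\frac1{2eK}$, so \eqref{eq:cone} applies.
\end{proof}

Let $\mathcal A$ be the algebra of functions which are continuous on the closed unit disc and holomorphic in its interior. If $F(\zeta)=\sum_Ah_A(\zeta)\widehat f(A)w_A$ with all $h_A\in\mathcal A$, then Poisson's formula for the functions $h_A$ exhibits every interior value of $F$ as an average of its boundary values. Hence
\begin{equation}\label{eq:maximum}
\forall\ \rho\in[0,1],\qquad\|F(\rho)\|_p\leq\max_{|\zeta|=1}\|F(\zeta)\|_p.
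\end{equation}
The powers in \eqref{eq:maps} are principal branches. For $|\zeta|\leq1$, the number $1-\zeta$ has nonnegative real part and modulus at most $2$. In particular, $\phi$ and $\zeta\psi(\zeta)$ belong to $\mathcal A$.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Since $\phi(0)=0$, we have $\zeta^{-d}\phi(\zeta)^m\in\mathcal A$ for $m\geq d$. So \eqref{eq:maximum} applies to
\begin{equation}
F(\zeta)\eqdef\zeta^{-d}\phi(\zeta)^\Delta f.
\end{equation}
If $|\zeta|=1$, then $1-\phi(\zeta)=(1-\zeta)^\alpha\in\Sigma$, and Corollary \ref{cor:sector} gives $\|F(\zeta)\|_p\leq2\|f\|_p$. At the point $\rho=1-(1-e^{-t})^{1/\alpha}\in(0,1]$ we have $F(\rho)=\rho^{-d}e^{-t\Delta}f$. This proves the first inequality in \eqref{eq:tail}.

For the second, note that $\log(1/\rho)/\min\{t,t^{1/\alpha}\}$ is a positive continuous function of $t\in(0,\infty)$ which tends to $1$ at both ends. Let $c>0$ be its infimum.
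\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Since $\zeta\psi(\zeta)\in\mathcal A$, we have $\zeta^d\psi(\zeta)^m\in\mathcal A$ for $0\leq m\leq d$. So \eqref{eq:maximum} applies to
\begin{equation}
F(\zeta)\eqdef\zeta^d\psi(\zeta)^\Delta e^{-t\Delta}f.
\end{equation}
If $|\zeta|=1$ and $\zeta\neq1$, then $(1-\zeta)^2/\zeta=-|1-\zeta|^2$, so that
\begin{equation}
1-\psi(\zeta)=\tfrac14|1-\zeta|^2(1-\zeta)^{-\alpha}.
\end{equation}
This number has modulus $\frac14|1-\zeta|^{2-\alpha}\leq1$ and argument in $[-\alpha\pi/2,\alpha\pi/2]$. It therefore lies in $\Sigma$, as does $1-\psi(1)=0$. By Corollary \ref{cor:sector}, $\|F(\zeta)\|_p\leq2\|e^{-t\Delta}f\|_p$ on the unit circle. As $\psi$ maps $(0,1]$ onto $[1,\infty)$, there is $s\geq0$ with $\psi(e^{-s})=e^t$. Then $F(e^{-s})=e^{-sd}f$, whence
\begin{equation}
e^{-sd}\|f\|_p\leq2\|e^{-t\Delta}f\|_p.
\end{equation}
It remains to check that $s\leq8\max\{t,t^\eta\}$. The equation defining $s$ is
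\begin{equation}
4(e^t-1)=e^s(1-e^{-s})^{2-\alpha}=e^{\alpha s/2}\big(2\sinh(s/2)\big)^{2-\alpha}.
\end{equation}
The last expression is at least $s^{2-\alpha}$, so $s\leq(8t)^\eta\leq8t^\eta$ when $t\leq1$. The middle expression is at least $e^s(1-e^{-s})^2\geq e^s-2$, so $s\leq t+\log4\leq3t$ when $t\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
Let $t=(8d)^{-1/\eta}\leq1$. Theorem \ref{thm:low}, applied to $e^{t\Delta}f$, gives $\|e^{t\Delta}f\|_p\leq2e\|f\|_p$. Therefore
\[
\|\Delta f\|_p=\|\Delta e^{-t\Delta}e^{t\Delta}f\|_p\stackrel{\eqref{eq:derivative}}{\leq}\frac{2eK}{t}\|f\|_p=2eK(8d)^{2-\alpha}\|f\|_p\leq350Kd^{2-\alpha}\|f\|_p.\qedhere
\]
\end{proof}

\begin{remark}
Let $\partial_if\eqdef\sum_{A\ni i}\widehat f(A)w_A$ and fix $\delta\in\{-1,1\}^n$. The operator $\sum_i\delta_i\partial_i$ is the difference of the Laplacians in the variables $\{i:\delta_i=1\}$ and $\{i:\delta_i=-1\}$. Freezing variables does not increase the degree, so Corollary \ref{cor:markov} and Fubini's theorem show that if $f$ has degree at most $d$, then
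\begin{equation}
\Big\|\sum_{i=1}^n\delta_i\partial_if\Big\|_p\leq700Kd^{2-\alpha}\|f\|_p.
\end{equation}
Averaging the $p$-th powers over $\delta$ gives \cite[Theorem~9]{EI20}.
\end{remark}

\begin{remark}
Lemma \ref{lem:coloring} contains the analyticity statement which \cite{EI20} imports from \cite{Pis82}, with explicit constants. Indeed, for $a>0$ and real $b$, take $u=1-e^{-a}$ and $z=(e^{-ib}-1)/(e^a-1)$. Then $1-u+uz=e^{-(a+ib)}$ and $|z|\leq|b|/a$, so
\begin{equation}
|b|\leq\frac{a}{2eK}\qquad\Longrightarrow\qquad\|e^{-(a+ib)\Delta}\|_{p\to p}\leq2.
\end{equation}
\end{remark}

\end{document}
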